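\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Calabi--Yau Orbifolds and Torus Coverings of Composite Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abelian Calabi--Yau orbifolds $\C^D/\Gamma$ of order $n$ correspond to $n$-fold covers of the torus $\T^{D-1}$. For prime $n$, the covers with a given permutation symmetry are known to be roots of polynomial equations modulo $n$. This paper treats composite $n$. A symmetric cover is built one cyclotomic factor at a time, and each step is summed exactly. The outcome is a closed formula in Gaussian binomials for the number of inequivalent orbifolds at every order $n$ in all dimensions $D\le 15$. In arbitrary dimension, a closed formula is obtained whenever $n$ is not divisible by $p^{p+2}$ for any prime $p$ with $p^3\le D$. This covers more than $93\%$ of all orders.
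\end{abstract}

\section{Introduction}

Counting problems in string theory often turn into questions of arithmetic. The Abelian orbifolds $\C^D/\Gamma$ with $\Gamma\subset SU(D)$, probed by D3-branes for $D=3$ and by M2-branes for $D=4$, are a good example. Their toric diagrams are the lattice simplices of dimension $D-1$ and normalized volume $n=|\Gamma|$ \cite{DHS,Zab}. The number $g_D(n)$ of inequivalent ones depends on the prime factorization of $n$.

A systematic enumeration was begun in \cite{HOR,DHS,HS}, where $g_D(n)$ is reduced to the numbers $N_\sigma(n)$ of orbifolds fixed by a permutation $\sigma\in S_D$. With the help of computer enumeration, generating functions were found for $D\le5$ and the first values were listed for $D=6$. Hanany, Jejjala, Ramgoolam and Seong \cite{HJRS} then gave an analytic treatment of prime orders, based on torus covers and polynomial equations over $\F_p$.

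The $N_\sigma(n)$ are also the coefficients of a Solomon zeta function \cite{Sol}. Its Euler factor is known at primes that do not divide the order of $\sigma$ \cite{Sol,Ros}, and the difficulty lies at the other primes. Reiner \cite{Rei} computed the factor for the regular representations of the cyclic groups of order $p$ and $p^2$. Wittmann \cite{Wit} treated free modules of any rank for order $p$, with partial results for order $p^2$. Recently Lynch \cite{Lyn} expressed the factor for any lattice as a finite sum over submodules, and evaluated this sum for all lattices over the group of order $p$. In the present setting, that evaluation applies when no cycle of $\sigma$ has length divisible by $p^2$.

The aim here is to obtain closed formulas beyond this point. By \textbf{closed} we mean a finite sum, over integers and partitions, of products of Gaussian binomials and $q$-Pochhammer symbols. One formula also runs over the submodules of a module of length two, which we describe explicitly.

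\paragraph{Main result.} \emph{Let $\sigma\in S_D$ and let $p$ be a prime. Then $N_\sigma(p^a)$ is the coefficient of $x^a$ in the product \eqref{euler}, whose factors may be evaluated by a closed formula in each of the following cases.}
\begin{center}
\begin{tabular}{|c|p{8.3cm}|c|c|}\hline
Case & Cycle lengths of $\sigma$ & Exponent & Formula\\\hline
I & none is divisible by $p^3$ & all $a$ & \eqref{three}\\
II & $p=2$, one is divisible by $8$ and none by $16$ & all $a$ & \eqref{three}, \eqref{four}\\
III & arbitrary & $a\le p+1$ & \eqref{fat}\\\hline
\end{tabular}
\end{center}
\emph{Through \eqref{burnside}, this gives $g_D(n)$ in closed form for every $n$ if $D\le15$. For arbitrary $D$, it does so for every $n$ that is not divisible by $p^{p+2}$ for any prime $p$ with $p^3\le D$.}

\medskip
The last set of orders has density at least $\prod_p(1-p^{-p-2})>0.93$. For the remaining pairs $(D,n)$ we obtain only a finite sum over submodules, and no closed formula is claimed.

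The method peels a sublattice along one factor of $x^{p^k}-1$ at a time. Peeling of this kind was used for ideals by Huang, Jiang and Oblomkov \cite{HJO}. They count the ideals of $\F_q[[x,y]]/(x^uy^v)$ and announce a formula for free modules over that ring. Free modules over the curves $y^2=x^m$ were treated in \cite{HJ}. Orbifolds require mixed characteristic, a different rank on each branch, and more than two branches. The tool that handles these is the weight formula \eqref{weight}.

Section~\ref{s2} translates the counting into a problem about modules, and Section~\ref{s3} develops the method and settles Case~I. Section~\ref{s4} works out $D=6$ and compares it with the published enumeration. Sections~\ref{s5} and~\ref{s6} settle Cases~II and~III. Standard facts on submodules are collected in the Appendix.

\section{Covers of $\T^{D-1}$ and Abelian orbifolds of $\C^D$}\label{s2}

\subsection{Review: Sublattices and symmetries}

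The characters of the diagonal torus of $SU(D)$ form the lattice $\Pi=\Z^D/\Z(1,\dots,1)$, which is identified with $\pi_1(\T^{D-1})$ in \cite{HJRS}. A subgroup $\Gamma$ of order $n$ is determined by the characters that are trivial on it. These form a sublattice of index $n$, or equivalently a connected $n$-fold cover. Two orbifolds are \textbf{equivalent} if they differ by a permutation of the coordinates.

Let $N_\sigma(n)$ count the $\sigma$-invariant sublattices of index $n$. Burnside's lemma and the Chinese remainder theorem give
\begin{equation}\label{burnside}
g_D(n)=\frac1{D!}\sum_{\sigma\in S_D}\ \prod_{p^a\| n}N_\sigma(p^a)~.
\end{equation}

\subsection{Splitting a symmetry at a prime}

Let $\rho(m)$ be the number of cycles of $\sigma$ whose length is divisible by $m$, reduced by one if $m=1$. Fix a prime $p$. For $d$ coprime to $p$, let $o(d)$ be the order of $p$ modulo $d$, and put $q=p^{o(d)}$. Let $W$ be the unramified extension of the $p$-adic integers with residue field $\F_q$. We work over
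\begin{equation}
\Lambda=W[[T]]~,\qquad \mm=(p,T)~,\qquad f_j=\Phi_{p^j}(1+T)~,
\end{equation}
where $\Phi_m$ is the cyclotomic polynomial. Thus $f_0=T$ and $f_0\cdots f_\kappa=(1+T)^{p^\kappa}-1$.

Write $\ell$ for the length of a $\Lambda$-module and $\mu$ for its minimal number of generators. Put $Z_M(t)=\sum_L t^{\ell(M/L)}$, summed over the submodules of finite index. We claim that
\begin{equation}\label{euler}
\sum_{a\ge0}N_\sigma(p^a)\,x^a=\prod_{p\nmid d}Z_{M_d}\big(x^{o(d)}\big)^{\varphi(d)/o(d)}~,
\qquad
M_d=\bigoplus_{i\ge1}\ \Lambda\Big/\prod_{j:\ \rho(dp^j)\ge i}f_j~,
\end{equation}
where $\varphi$ is Euler's function.

To see this, factor $\sigma=\sigma_p\sigma'$ into its $p$-part and its part of order prime to $p$. The $p$-adic group ring of $\langle\sigma'\rangle$ is a product of rings $W$, with $\varphi(d)/o(d)$ copies for each $d$ dividing the order of $\sigma'$. Invariant sublattices split accordingly. Let $T$ act as $\sigma_p-1$. A cycle of length $p^\kappa l$ with $p\nmid l$ then contributes a summand $\Lambda/(f_0\cdots f_\kappa)$ to each component with $d\mid l$.

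The vector $(1,\dots,1)$ lies in the component $d=1$. There it equals $\sum_i f_1\cdots f_{\kappa_i}v_i$ for suitable generators $v_i$ of the summands. If $\kappa_1$ is the smallest exponent, this is
\[
f_1\cdots f_{\kappa_1}v_1'~,\qquad v_1'=v_1+\sum_{i>1}f_{\kappa_1+1}\cdots f_{\kappa_i}v_i~.
\]
The element $v_1'$ has the same annihilator as $v_1$ and can replace it. Dividing by $(1,\dots,1)$ therefore removes the factor $f_0$ from one shortest relation. This is the reduction of $\rho(1)$ by one, and \eqref{euler} follows.

\paragraph{Prime orders.} The coefficient of $x$ in \eqref{euler} counts maximal submodules. It gives the numbers studied in \cite{HJRS} for every cycle type,
\begin{equation}
N_\sigma(p)=\sum_{d\mid p-1}\varphi(d)\,\frac{p^{\mu_d}-1}{p-1}~,\qquad \mu_d=\max_j\rho(dp^j)~.
\end{equation}

\subsection{Branches and chains}

A \textbf{branch} is an element $h\in\mm\setminus\mm^2$. The quotient $O=\Lambda/h$ is a discrete valuation ring, and $\pi\in\Lambda$ denotes a lift of its uniformizer. For $G$ coprime to $h$, the \textbf{contact} is $e(h,G)=\ell(\Lambda/(h,G))$. It is the valuation of $G$ in $O$. Two branches are \textbf{transversal} if their contact is $1$.

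Every $f_j$ is a branch. For $i<j$ one has $f_j\equiv p \bmod f_i$, so that
\begin{equation}
e(f_i,f_j)=\varphi(p^i)~,\qquad i<j~.
\end{equation}
In particular, $f_0$ is transversal to all the others.

A \textbf{chain} is a list of steps $(h_1,r_1),\dots,(h_k,r_k)$, with branches $h_j$ and ranks $0\le r_1\le\dots\le r_k$. Its module is
\begin{equation}\label{chain}
M=\bigoplus_{i=1}^{r_k}\Lambda/R_i~,\qquad R_i=\prod_{j:\ r_j\ge i}h_j~.
\end{equation}
One may picture a Young diagram whose columns have heights $r_j$ and colors $h_j$, each row giving one relation. The module $M_d$ belongs to the chain of the pairs $(f_j,\rho(dp^j))$ sorted by rank. Ties may be broken in any way, and steps of rank zero may be added or dropped.

Throughout, $\qb{r}{s}$ is the Gaussian binomial in $q$, $\nu'$ is the transpose of a partition $\nu$, and
\begin{equation}
u_j=q^{r_j}t~,\qquad (u)_m=\prod_{i=1}^m(1-uq^{-i})~.
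\end{equation}
We set $1/(1)_m=0$ for $m<0$. The numbers $B_r(\nu)$ and $H(r,m,s;i)$ are the products \eqref{birk} and \eqref{hyp}.

\section{Constructing and counting symmetric covers}\label{s3}

\subsection{Adding one branch}

Let $F=\Lambda^r$ and let $E\subset F$ have finite index. For $G\in\Lambda$, write $E^G$ for the image of $E$ in $F/GF$, and put
\[
c_G(E)=\ell\big(F/(E+GF)\big)~.
\]
A submodule $E^+$ of finite index is a \textbf{successor} of $E$ along the branch $h$ if $E=\{v\in F: hv\in E^+\}$. Equivalently, $E^+\cap hF=hE$. In that case $hE\subset E^+\subset E$ and $E^+/hE\cong O^r$. The exact sequence
\[
0\to F/E\xrightarrow{\ h\ }F/E^+\to F/(E^++hF)\to0
\]
shows that $\ell(E/E^+)=c_h(E^+)$.

\paragraph{Random successors.} Choose $g_1,\dots,g_r\in E$ independently and uniformly for the Haar measure, and put
\begin{equation}
E^+=hE+\langle g_1,\dots,g_r\rangle~.
\end{equation}
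With probability one the $g_b$ are linearly independent modulo $hF$, and then $E^+$ is a successor. A given successor is obtained exactly when all $g_b$ lie in it and generate $E^+/hE$. By \eqref{gen}, this has probability $q^{-r\,c_h(E^+)}(1)_r$. Hence for any function $\Theta$,
\begin{equation}\label{step}
\sum_{E^+}t^{\ell(E/E^+)}\,\Theta(E^+)=\frac1{(1)_r}\,\Ex\Big[(q^rt)^{c_h(E^+)}\,\Theta(E^+)\Big]~.
\end{equation}

\paragraph{Following a chain.} The submodules of \eqref{chain} correspond to the $E_k\subset\Lambda^{r_k}$ that contain $R_i$ times the $i$-th basis vector for every $i$. Each $R_i$ is divisible by $h_k$, and $R_i=h_k$ for $i>r_{k-1}$. So $E_k$ has this property exactly when it is a successor along $h_k$ of
\[
\tilde E_k=E_{k-1}\oplus\Lambda^{r_k-r_{k-1}}~,
\]
where $E_{k-1}$ has the same property for the chain without its last step.

Start from $\tilde E_1=\Lambda^{r_1}$, and let $E_j$ be a random successor of $\tilde E_j$ along $h_j$. Repeated use of \eqref{step} gives the identity of power series
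\begin{equation}\label{walk}
Z_M(t)=\Ex\ \prod_{j=1}^k\frac{u_j^{\,c_{h_j}(E_j)}}{(1)_{r_j}}~.
\end{equation}
Passing from $E_{j-1}$ to $\tilde E_j$ changes none of the numbers $c_G$.

\subsection{The weight of a step}

Let $G$ be coprime to $h$. Define the finite $O$-modules
\begin{equation}
X=E^G/hE^G~,\qquad Q=E/(E\cap hF+E\cap GF)~.
\end{equation}
The \textbf{gluing module} $Q$ is a quotient of both $X$ and $E^h$. The kernels of $E\to X$ and $E\to E^h$ add up to the kernel of $E\to Q$, so $E$ maps onto the fiber product $E^h\times_Q X$. Put $X_0=\ker(X\to Q)$.

Since $E^G$ has finite index in $F/GF$, the length of $X$ is $r\,e(h,G)$. Comparing the exact sequence $0\to E^{hG}\to E^h\oplus E^G\to Q\to0$ with the same sequence for $F$ gives
\begin{equation}\label{defect}
\ell(X_0)=c_h(E)+c_G(E)-c_{hG}(E)~.
\end{equation}
We call this number the \textbf{defect} of $E$ for the pair $(h,G)$.

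Let $S\subset X$ be generated by the $g_b$, and let $\bar S$ be its image in $Q$. Then $(E^+)^G$ is the preimage of $S$ in $E^G$, and so
\begin{equation}\label{incr}
c_G(E^+)=c_G(E)+\ell(X/S)~.
\end{equation}

\paragraph{The weight formula.} \emph{For an indeterminate $U$, the outcomes that produce a given $S$ contribute to $\Ex\big[U^{c_h(E^+)-c_h(E)}\big]/(1)_r$ the amount}
\begin{equation}\label{weight}
w(S;U)=q^{-r\,\ell(X/S)}\;U^{\ell(Q/\bar S)}\;\frac{(1)_{r-\mu(\bar S)}}{(1)_{r-\mu(S)}\;(U)_{r-\mu(\bar S)}}~.
\end{equation}

To prove this, note first that by \eqref{gen} the probability of $S$ is $q^{-r\ell(X/S)}(1)_r/(1)_{r-\mu(S)}$. Condition on $S$. The conditional distribution is invariant under $GL_r(\Lambda)$ acting on the tuple $(g_b)$, and this group is transitive on the generating $r$-tuples of $\bar S$. So the images of the $g_b$ in $Q$ form a uniformly distributed generating tuple of $\bar S$. Given these images, the images in $E^h$ are uniform in their fibers and independent of the images in $X$.

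Let $L\cong O^r$ be the preimage of $\bar S$ in $E^h$. We have shown that the images of the $g_b$ are uniform in $L$, subject only to generating $\bar S$. In a suitable basis of $L$, they form an $r\times r$ matrix that is uniform subject to its first $\mu(\bar S)$ rows having full rank modulo $\pi$. Column operations reduce its determinant to that of a uniform matrix of size $r-\mu(\bar S)$. Finally, $c_h(E^+)-c_h(E)$ is the valuation of this determinant plus $\ell(E^h/L)=\ell(Q/\bar S)$. Formula \eqref{det} now gives \eqref{weight}.

\paragraph{A finite sum.} Suppose that the $h_j$ are pairwise coprime, and take $G=h_{j+1}\cdots h_k$ at step $j$. The data $X$, $Q$ and $c_{h_j}(\tilde E_j)$ depend only on the image of $\tilde E_j$ modulo $h_jG$. This image is fixed by the earlier choices $S_1,\dots,S_{j-1}$. Therefore
\begin{equation}\label{finite}
Z_M(t)=\sum_{S_1,\dots,S_k}\ \prod_{j=1}^k u_j^{\,c_{h_j}(\tilde E_j)}\,w(S_j;u_j)~.
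\end{equation}
This is a polynomial divided by $\prod_j(u_j)_{r_j}$, as predicted by the general theory \cite{BR,Lyn}, and it applies to every $\sigma$. Our task is to evaluate it. At the last step $X=0$, and the weight is $1/(u_k)_{r_k}$.

\subsection{The last two steps}

Let $G$ be a branch with $e(h,G)=e$, so that $X\cong(O/\pi^e)^r$. Suppose that the defect is $s$ and that $X_0$ lies in the socle $\pi^{e-1}X\cong\F_q^r$. The latter is automatic for $e=1$. We sum $w(S;U)$ over all $S$ for which $X/S$ has type $\nu$, where $\nu$ has at most $r$ parts, each at most $e$. Put $\nu'_0=r$.

There are $B_r(\nu)$ such submodules. Each meets the socle in dimension $\mu(S)=r-\nu'_e$, and $\pi S$ meets it in dimension $r-\nu'_{e-1}$. With $i=\dim(X_0\cap S)$ and $j=\dim(X_0\cap\pi S)$, one has
\[
\ell(Q/\bar S)=|\nu|-s+i~,\qquad r-\mu(\bar S)=\nu'_e+i-j~.
\]
The group $GL_r(O)$ is transitive on the $s$-dimensional subspaces of the socle. The sum is thus independent of $X_0$, and we may average over it. Using \eqref{hyp} twice, the sum equals
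\begin{equation}\label{kernel}
\begin{split}
K^e_r(s,\nu;U)=q^{-r|\nu|}B_r(\nu)\sum_{i,j}\ &H(r,r-\nu'_e,s;i)\,H(r-\nu'_e,r-\nu'_{e-1},i;j)\\
&\times\frac{U^{|\nu|-s+i}\,(1)_{\nu'_e+i-j}}{(1)_{\nu'_e}\,(U)_{\nu'_e+i-j}}~.
\end{split}
\end{equation}

Now let $E=E_{k-2}$ have defect $s$ for $(h_{k-1},h_k)$, with $X_0$ in the socle, and let $e=e(h_{k-1},h_k)$. Adding free coordinates does not change $X_0$. By \eqref{incr}, the last two steps of \eqref{finite} contribute $u_{k-1}^{c_{h_{k-1}}(E)}\,u_k^{c_{h_k}(E)}\,\Psi(s)$, where
\begin{equation}\label{psi}
\Psi(s)=\frac1{(u_k)_{r_k}}\sum_\nu K^e_{r_{k-1}}(s,\nu;u_{k-1})\;u_k^{|\nu|}~.
\end{equation}

\subsection{Chains of three branches}

Write $e_{ij}=e(h_i,h_j)$ and $f=e_{12}+e_{13}$. \emph{For three pairwise coprime branches with $\min(e_{12},e_{13})=1$, and for arbitrary ranks,}
\begin{equation}\label{three}
Z_M(t)=\sum_\beta\frac{B_{r_1}(\beta)\,t^{|\beta|}}{(u_1)_{\beta'_f}}\;
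u_2^{\,\beta'_1+\dots+\beta'_{e_{12}}}\;u_3^{\,\beta'_1+\dots+\beta'_{e_{13}}}\;\Psi(\beta'_1-\beta'_f)~,
\end{equation}
\emph{where $\beta$ runs over the partitions with at most $r_1$ parts, each at most $f$.}

At the first step $E=\Lambda^{r_1}$, and hence $X=Q=(O/\pi^f)^{r_1}$. If $X/S$ has type $\beta$, then \eqref{weight} reduces to
\begin{equation}\label{first}
w(S;u_1)=t^{|\beta|}/(u_1)_{\beta'_f}~.
\end{equation}
After a change of basis, $E_1+h_2h_3\Lambda^{r_1}$ is the direct sum of the ideals $(h_1,\pi^{\beta_i})$. For such an ideal
\begin{equation}\label{ideal}
c_G\big((h_1,\pi^{\beta_i})\big)=\min\big(\beta_i,\,e(h_1,G)\big)~,
\end{equation}
which gives the powers of $u_2$ and $u_3$.

By \eqref{defect}, the defect of the ideal for $(h_2,h_3)$ is $\min(\beta_i,e_{12})+\min(\beta_i,e_{13})-\beta_i$. This is $1$ for $0<\beta_i<f$ and $0$ otherwise. The module $X_0$ of the second step is therefore a sum of $\beta'_1-\beta'_f$ simple modules, and so lies in the socle. Applying \eqref{psi} proves \eqref{three}.

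\paragraph{Case I.} If no cycle length is divisible by $p^3$, every $M_d$ belongs to a chain on $f_0,f_1,f_2$. Since $f_0$ is transversal to the other two, $\min(e_{12},e_{13})=1$ in any ordering. Formula \eqref{three} thus gives all factors of \eqref{euler}.

\section{Example: Covers of $\T^5$}\label{s4}

For $D=6$ every prime falls under Case~I. Table~\ref{tab6} lists the numerators of \eqref{euler} over the denominators $\prod_j(u_j)_{r_j}$. The variable is called $x$, $y$, $z$ for $p=2,3,5$, and all numerators not shown are $1$. The table determines $g_6(n)$ for every $n$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|r|l|rrrr|r|}\hline
Cycle type & Number & Numerators & $n=2$ & $4$ & $8$ & $16$ & $9$\\\hline
$1^6$ & 1 & & 31 & 651 & 11811 & 200787 & 11011\\
$2\,1^4$ & 15 & $1-x+16x^2$ & 15 & 171 & 1651 & 14547 & 1251\\
$2^21^2,\ 2^3$ & 60 & $1-3x+26x^2-24x^3+64x^4$ & 7 & 59 & 371 & 1987 & 195\\
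$3\,1^3$ & 40 & $1-y+27y^2$ & 7 & 36 & 162 & 687 & 157\\
$3\,2\,1$ & 120 & $1-x+4x^2,\quad 1-y+9y^2$ & 3 & 12 & 34 & 87 & 27\\
$3^2$ & 40 & $1-y+9y^2$ & 1 & 6 & 6 & 27 & 22\\
$4\,1^2,\ 4\,2$ & 180 & $1-2x+5x^2+20x^4-24x^5+32x^6$ & 3 & 11 & 35 & 115 & 19\\
$5\,1$ & 144 & $1-z+5z^2$ & 1 & 1 & 1 & 2 & 1\\
$6$ & 120 & $1-x^2+4x^4,\quad 1-y+3y^2$ & 1 & 2 & 2 & 7 & 6\\\hline
$g_6(n)$ & & & 3 & 17 & 106 & 832 & 78\\\hline
\end{tabular}
\caption{Numerators and values of $N_\sigma(n)$ for the orbifolds of $\C^6$.}\label{tab6}
\end{table}

\noindent\textbf{Two branches.} When only two ranks $r\le r'$ are nonzero, the branches are $f_0$ and $f_1$, and
\[
Z_M=\Psi(0)=\frac1{(q^{r'}t)_{r'}}\sum_{s=0}^{r}\qb{r}{s}\frac{(q^{r'}t^2)^s}{(q^rt)_s}~.
\]
This is the range treated in \cite{Lyn}. It accounts for every row except the one with 4-cycles.

\medskip
\noindent\textbf{Three branches.} For the types $4\,1^2$ and $4\,2$ at $p=2$, the branches are pairwise transversal and the ranks are $1,1,2$. Whenever $e=1$ and $r_{k-1}=1$, \eqref{psi} reads
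\begin{equation}\label{psi1}
\Psi(0)=\frac{1-t+tu_k}{(1-t)\,(u_k)_{r_k}}~,\qquad
\Psi(1)=\frac{1-q^{-1}+q^{-1}u_k}{(1-t)\,(u_k)_{r_k}}~.
\end{equation}
With $u_2=2t$ and $u_3=4t$, formula \eqref{three} becomes
\[
Z_M=\Psi(0)+8t^3\,\Psi(1)+\frac{8t^4}{1-t}\,\Psi(0)
=\frac{1-2t+5t^2+20t^4-24t^5+32t^6}{(1-t)^3(1-2t)}~.
\]

\noindent\textbf{Total.} Averaging over $S_6$ gives the last row of the table. It agrees with the enumeration of \cite{DHS,HS}, as recorded in \cite{OEIS}.

\section{Cycles of length eight}\label{s5}

Let $p=2$. The branches $f_0,f_1,f_2$ are now pairwise transversal, and their contacts with $f_3$ are $1,1,2$. We evaluate \eqref{finite} for a chain
\begin{equation}\label{chain4}
(f_3,1),\ (h,r),\ (h',r'),\ (h'',r'')~,\qquad \{h,h',h''\}=\{f_0,f_1,f_2\}~,
\end{equation}
with arbitrary ranks $1\le r\le r'\le r''$. Write $u,u',u''$ for $u_2,u_3,u_4$.

\subsection{The long cycle}

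By \eqref{first}, the first step produces one of the ideals $I=(f_3,T^\beta)$ with $0\le\beta\le4$. Its weight is $t^\beta$ for $\beta<4$ and $t^4/(1-t)$ for $\beta=4$. The numbers $c_G=c_G(I)$ are given by \eqref{ideal}. Let $s_\beta=c_{h'}+c_{h''}-c_{h'h''}$ be the defect of $I$ for $(h',h'')$.

In this section, $X$ and $X_0$ refer to $E=I$ and $G=h'h''$, so $X$ has length two. Let $X'$ and $X''$ be the kernels of the maps from $X$ onto the simple modules $I^{h'}/hI^{h'}$ and $I^{h''}/hI^{h''}$. There are two types.

\medskip
\noindent\textbf{Type 1: $s_\beta=0$.} Here $I^{h'h''}$ is the fiber product of $I^{h'}$ and $I^{h''}$ over $\F_q$, which is cyclic. So $X\cong O/\pi^2$ and $X'=X''=\pi X$. The submodule $X_0$ is determined by its length \eqref{defect}.

\medskip
\noindent\textbf{Type 2: $s_\beta=1$.} Here $I^{h'h''}=I^{h'}\oplus I^{h''}$. So $X\cong\F_q^2$, with axes $X'$ and $X''$. By \eqref{defect}, $X_0$ is a line. The quotient $X/(X_0+X')$ is the gluing module of $I$ for $(h,h')$. Hence $X_0=X'$ exactly when the defect for $(h,h')$ vanishes, and likewise for $X''$.

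\medskip
Evaluating the defects with \eqref{ideal} gives Table~\ref{tab8}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|}\hline
$\beta$ & $s_\beta$ & $X$ & $X_0$\\\hline
$0$ or $4$ & 0 & $O/\pi^2$ & $0$\\
$1$ & 1 & $\F_q^2$ & a line other than the two axes\\
$2$, with $h=f_2$ & 0 & $O/\pi^2$ & $X$\\
$2$, with $h\ne f_2$ & 1 & $\F_q^2$ & $X'$ if $h''=f_2$, and $X''$ if $h'=f_2$\\
$3$ & 0 & $O/\pi^2$ & $\pi X$\\\hline
\end{tabular}
\caption{The module $X$ attached to a cycle of length eight. It has $3$ or $q+3$ submodules.}\label{tab8}
\end{table}

\subsection{The remaining cycles}

The second step starts from $E=I\oplus\Lambda^{r-1}$. Write $g_b=(y_b,z_b)$ with $y_b\in I$ and $z_b\in\Lambda^{r-1}$.

\paragraph{The free coordinates.} Bring the matrix of the $z_b$ to Smith normal form modulo $h$. The operations depend only on the $z_b$, so the $y_b$ remain independent and uniform. As $h\Lambda^{r-1}\subset E^+$, we may assume that $z_r=0$ and that $z_b$ is $\pi^{\nu_b}$ times the $b$-th basis vector for $b<r$. Then
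\[
c_h(E^+)=c_h+|\nu|+\ell(I^h/Oy_r)~.
\]
By \eqref{gen}, the $z_b$ span a given sublattice of $O^{r-1}$ with probability $q^{-r|\nu|}(1)_r/(1)_1$. After multiplication by $u^{|\nu|}/(1)_r$, that sublattice has weight $t^{|\nu|}/(1)_1$.

Let $m$ of the $\nu_b$ be equal to $1$, and let $n$ of them be at least $2$. By \eqref{first} in rank $r-1$ with $f=2$, the sum of $t^{|\nu|}$ over the sublattices with given $m$ and $n$ is
\[
B_{r-1}(2^n1^m)\;t^{m+2n}\big/(u/q)_n~.
\]

\paragraph{The special coordinate.} Define submodules $C\subset A\subset Y$ of $X$ as follows. The element $y_r$ generates $C$. Adding the $y_b$ with $\nu_b\ge2$ gives $A$, and adding those with $\nu_b=1$ gives $Y$.

The remaining factor $u^{\ell(I^h/Oy_r)}/(1)_1$ gives $C$ the weight $w(C;u)$ of \eqref{weight}, taken in rank one. By \eqref{gen}, the conditional probabilities of $A$ and $Y$ are $P_n(C,A)$ and $P_m(A,Y)$, where
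\begin{equation}
P_n(C,A)=q^{-n\,\ell(X/A)}\,(1)_n\big/(1)_{n-\mu(A/C)}~.
\end{equation}

\paragraph{The new defect.} Let $G$ be $h'$, $h''$ or $h'h''$, and put $e=e(h,G)$. Then
\[
E^G/hE^G=I^G/hI^G\oplus(O/\pi^e)^{r-1}~.
\]
The span of the $g_b$ projects onto a submodule of colength $\sum_b\min(\nu_b,e)$ in the second summand. Its intersection with the first summand is generated by $y_r$ and the elements $\pi^{\max(e-\nu_b,0)}y_b$.

Put $\delta'=1$ if $Y\subset X'$ and $\delta'=0$ otherwise, and define $\delta''$ from $X''$ in the same way. By \eqref{incr}, the numbers $c_{h'}$, $c_{h''}$ and $c_{h'h''}$ increase by
\[
m+n+\delta'~,\qquad m+n+\delta''~,\qquad m+2n+\ell\big(X/(A+\pi Y)\big)~.
\]
The defect of $E^+$ for the transversal pair $(h',h'')$ is therefore
\begin{equation}
s^+=s_\beta+m+\delta'+\delta''-\ell\big(X/(A+\pi Y)\big)~.
\end{equation}

\paragraph{Total.} The last two steps are given by \eqref{psi} with $e=1$. Omitting terms of weight zero, the chain \eqref{chain4} has
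\begin{equation}\label{four}
\begin{split}
Z_M(t)=\sum_{\beta=0}^4\ &\frac{t^\beta\,u^{c_h}\,u'^{\,c_{h'}}\,u''^{\,c_{h''}}}{(1-t)^{\delta_{\beta,4}}}
\sum_{m+n<r}\frac{B_{r-1}(2^n1^m)\,t^{m+2n}\,(u'u'')^{m+n}}{(u/q)_n}\\
&\times\sum_{C\subset A\subset Y\subset X}w(C;u)\,P_n(C,A)\,P_m(A,Y)\;u'^{\,\delta'}u''^{\,\delta''}\,\Psi(s^+)~.
\end{split}
\end{equation}

\paragraph{Case II.} For every odd $d$ we have $\rho(8d)\le1$ and $\rho(16d)=0$. If $\rho(8d)=0$, then \eqref{three} applies. If $\rho(8d)=1$, the chain of $M_d$ has the form \eqref{chain4}, unless $d=1$ and $\sigma$ is a single cycle. In that event $\rho(1)=0$, and the chain is $(f_3,1),(f_2,1),(f_1,1)$. It has $e_{13}=1$, so \eqref{three} applies again.

For $D\le15$, no cycle length is divisible by $16$ or by the cube of an odd prime, and at most one cycle has length $8$. Cases~I and~II then cover every permutation and every prime.

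\medskip
\noindent\textbf{Example:} For the cycle type $8\,1$ in $D=9$, all four ranks equal one. With \eqref{psi1}, formula \eqref{four} gives
\[
\begin{split}
(1-t)^4Z_M={}&1-3t+5t^2-3t^3+6t^4-2t^5+16t^6-12t^7+32t^8\\
&-8t^9+48t^{10}-48t^{11}+160t^{12}-192t^{13}+128t^{14}~.
\end{split}
\]
Here $\Pi$ is the regular representation, so the coefficients $b_i$ must obey the functional equation $b_{14-i}=2^{7-i}b_i$ of \cite{BR}. They do, although this symmetry was not used in the derivation.

\section{Cycles of arbitrary length}\label{s6}

\subsection{Chains on two transversal branches}

Consider a chain of any length in which every $h_j$ is one of two fixed transversal branches. Put
\[
U_j=\prod_{l\ge j,\ h_l=h_j}u_l~,\qquad V_j=\prod_{l>j,\ h_l\ne h_j}u_l~.
\]
\emph{With $s_0=0$ and $0\le s_j\le r_j$, one has}
\begin{equation}\label{fat}
Z_M(t)=\sum_{s_1,\dots,s_k}\ \prod_{j=1}^k K^1_{r_j}\big(s_{j-1},(1^{s_j});U_j\big)\;V_j^{\,s_j}~.
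\end{equation}

To prove this, return to \eqref{walk}. At step $j$, take $h=h_j$ and let $G$ be the other branch. The step raises $c_h$ by some amount $\Delta_j$, and by \eqref{incr} it raises $c_G$ by $s_j=\ell(X/S)$. Collecting powers gives
\[
\prod_j u_j^{\,c_{h_j}(E_j)}=\prod_j U_j^{\Delta_j}V_j^{s_j}~.
\]
Since $E^+\cap hF=hE$, the gluing module of $E^+$ is
\[
E^+/(hE+E^+\cap GF)\cong(E^+)^G/hE^G=S~.
\]
The new defect is thus $r_j-\ell(S)=s_j$. The defect is symmetric in the two branches and is unchanged by adding coordinates. By \eqref{kernel}, the joint distribution of $\Delta_j$ and $s_j$ depends on the earlier steps only through $s_{j-1}$. This proves \eqref{fat}.

\subsection{Merging branches}

Let us \textbf{mark} the step $f_0$ in the chain of $M_d$, with one exception. If $p=2$, $d=1$ and the highest power of $2$ dividing all cycle lengths is $4$, we mark $f_2$ instead.

\emph{Up to and including the order $t^{p+1}$, the series $Z_{M_d}$ is given by \eqref{fat}, with the marked step on one branch and all other steps on the other.}

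A module of length at most $p+1$ is killed by $\mm^{p+1}$. It is therefore enough to match the relations $R_i$ up to units and modulo $\mm^{p+1}$. For $j\ge2$, the contact of $f_j$ with $f_1$ is $p-1$. Hence
\[
f_j=\epsilon_jf_1+\eta_j~,\qquad \eta_j\in\mm^{p-1}~,
\]
with a unit $\epsilon_j$. Indeed, for odd $p$ the coefficient $\epsilon_j$ is a unit because $f_j\notin\mm^2$, and for $p=2$ one can take $\epsilon_j=1$.

In a relation with at least three factors, replacing each such $f_j$ by $\epsilon_jf_1$ causes an error in $\mm^{p-1}\mm^2$. The nontrivial relations with fewer factors are $f_0$, $f_1$, $f_0f_1$ and $f_1f_2$. This proves the claim unless $f_1f_2$ occurs. It occurs only when $d=1$ and the highest power of $p$ dividing all cycle lengths is $p^2$. All other nontrivial relations then have at least three factors.

\medskip
\noindent\textbf{Odd $p$.} Put $y=f_1+\eta_2/(2\epsilon_2)$. Then $f_1f_2-\epsilon_2y^2$ lies in $\mm^{2p-2}\subset\mm^{p+1}$. Since $y\equiv f_1\bmod\mm^{p-1}$, the branch $y$ is transversal to $f_0$ and can replace $f_1$ in the other relations as well. Formula \eqref{fat} does not depend on which transversal pair is used.

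\medskip
\noindent\textbf{$p=2$.} A product of three or more branches lies in $\mm^3$, whichever branches they are. We may keep $f_2$ and replace every other branch by $f_1$, which is transversal to it. This is the exceptional marking.

\paragraph{Case III.} The coefficient of $x^a$ in \eqref{euler} involves each $Z_{M_d}$ only up to the order $t^a$. It is thus given by \eqref{fat} for $a\le p+1$. Primes with $p^3>D$ fall under Case~I, and this completes the proof of the main result.

\section{Summary and outlook}

We have extended the analytic counting of Abelian orbifolds from prime to composite orders. The weight \eqref{weight} replaces the infinitely many sublattices at each step by finitely many submodules. In the three cases of the main result, these can be counted by Gaussian binomials. This determines the number of Abelian orbifolds of $\C^D$, and of lattice simplices of dimension $D-1$, at all orders for $D\le15$ and at most orders for larger $D$.

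The first permutations not covered at all orders have the cycle types $8^2$ and $16$, at orders divisible by $2^4$. For odd orders, the first is a cycle of length $27$, at orders divisible by $3^5$. The sum \eqref{finite} remains valid there, but we do not know whether it has a closed form for all cycle types.

Other toric Calabi--Yau singularities lead to lattices that need not be sums of cyclic modules. It would be useful to have a version of the weight formula for them, and also for non-Abelian subgroups of $S_D$.

\appendix
\section{Counting submodules}

The following facts are standard. Here $O$ is a complete discrete valuation ring with residue field $\F_q$ and valuation $v$.

\begin{itemize}
\item By Nakayama's lemma, $m$ independent uniform elements generate a finitely generated $\Lambda$-module $Y$ exactly when they span $Y/\mm Y$. This has probability
\begin{equation}\label{gen}
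(1)_m\big/(1)_{m-\mu(Y)}~.
\end{equation}

\item Hermite normal forms give $\sum_{L\subset O^m}t^{\ell(O^m/L)}=1/(q^mt)_m$. A uniform $m\times m$ matrix $A$ has column span $L$ with probability $q^{-m\ell(O^m/L)}(1)_m$. Hence
\begin{equation}\label{det}
\Ex\big[U^{v(\det A)}\big]=(1)_m/(U)_m~.
\end{equation}

\item The sublattices of $O^r$ with quotient $\bigoplus_iO/\pi^{\nu_i}$ form one orbit of $GL_r(O)$. By Birkhoff's formula (see \cite{But}), their number is
\begin{equation}\label{birk}
B_r(\nu)=\prod_{l\ge1}q^{\nu'_{l+1}(r-\nu'_l)}\qb{r-\nu'_{l+1}}{\nu'_l-\nu'_{l+1}}~.
\end{equation}

\item A uniformly chosen $s$-dimensional subspace of $\F_q^r$ meets a fixed $m$-dimensional subspace in dimension $i$ with probability
\begin{equation}\label{hyp}
H(r,m,s;i)=q^{(m-i)(s-i)}\qb{m}{i}\qb{r-m}{s-i}\Big/\qb{r}{s}~.
\end{equation}
Given $i$, the intersection is uniformly distributed.
\end{itemize}

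\end{document}
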